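\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\CF{\mathcal F}
\def\CB{\mathcal B}
\def\ee{\varepsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Polynomial transference for robust Freiman-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that covering theorems for pairs of sets of integers with small sumset remain true, with the same constants up to $\ee$, when a proportion $\ee^{O(1)}$ of the pairs is left out of the sumset. This holds for every doubling constant and for convex progressions of every rank. The previous general method, Shao's almost-all Balog--Szemer\'edi--Gowers theorem, has tower-type bounds and cannot have polynomial ones. We replace it by a model theorem: $A$ and $B$ have subsets of size $\ee^{-O(1)}$ whose complete sumset is proportionally as small as $A+_\Gamma B$, and whose coverings lift to $A$ and $B$.
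\end{abstract}

\maketitle

\section{Introduction}

Let $A,B\subset\Z$ be finite and let $\Gamma\subset A\times B$. We write
\[ A+_\Gamma B=\{a+b\colon (a,b)\in\Gamma\},\qquad A\dotplus A=\{a+a'\colon a,a'\in A,\ a\ne a'\}. \]
A Freiman-type theorem says that if the complete sumset $A+B$ is small, then $A$ and $B$ can be covered efficiently by progressions. Its robust version reaches nearly the same conclusion when only $A+_\Gamma B$ is small, where $\Gamma$ omits a proportion $\delta$ of the pairs. The question is how small $\delta$ must be if the conclusion is to lose at most $\ee$.

Building on work of Lev~\cite{Lev}, Shao and Xu~\cite{SX} proved a robust $3k-4$ theorem with $\delta\asymp\ee^2$ for doubling below $\frac{3+\sqrt5}{2}$; see~\cite{CCSW} for sets of unequal sizes. Their argument reworks a particular proof of the $3k-4$ theorem. Shao~\cite[Theorem 1.1]{Shao} then found a method that applies to any inverse theorem. If $|A|=|B|=n$, $|A+_\Gamma B|\le Kn$ and $\delta\le\delta(K,\ee)$, then deleting at most $\ee n$ elements from each set leaves $A',B'$ with
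\begin{equation}\label{eq:shao}
|A'+B'|\le |A+_\Gamma B|+\ee n.
\end{equation}
This method is still in use, for instance in~\cite{JM}. It rests on the arithmetic removal lemma~\cite{Green,Fox}, and gives a tower-type bound for $1/\delta$. Moreover, Shao showed that $\delta$ cannot be polynomial in $\ee$ in~\eqref{eq:shao}, for any fixed $K>2$.

We prove that the robust inverse theorems themselves do hold with polynomial bounds, for every $K$. The idea is to ask for~\eqref{eq:shao} only on a small sample of $A$ and $B$, chosen so that its structure can be carried back to the whole sets.

We first describe the structures in question. A \emph{frame} of rank $d$ is a triple $(\Lambda,\phi,D)$, where $\Lambda$ is a lattice in $\R^d$, $\phi\colon\R^d\to\R$ is linear with $\phi(\Lambda)\subset\Z$, and $D\subset\R^d$ is a symmetric convex body. Its \emph{size} is $|\Lambda\cap D|$. A \emph{convex progression} in this frame is a set
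\[ P=x+\phi(\Lambda\cap C),\qquad x\in\Z,\quad C\subset D\text{ convex}, \]
and we put $\size(P)=|\Lambda\cap C|\ge|P|$. In rank one these are the arithmetic progressions. A generalized arithmetic progression of rank $d$ and size $V$ is a convex progression in a frame of size at most $2^dV$. A \emph{refinement} of the frame is a frame $(\wt\Lambda,\phi,D)$ with $\wt\Lambda\supset\Lambda$. It turns $P$ into $\wt P=x+\phi(\wt\Lambda\cap C)$, which has the same rank and shape.

\begin{definition}\label{def:model}
Let $|B|\le|A|=n$. Subsets $A^*\subset A$, $B^*\subset B$ form an \emph{$(\ee,d,t)$-model of index $q$} if the following hold.
\begin{enumerate}
\item Both $\big|q|A^*|-|A|\big|$ and $\big|q|B^*|-|B|\big|$ are at most $\ee n$.
\item Let $P_1,\dots,P_t$ be any convex progressions in frames of rank at most $d$ and size at most $\ee^{-1}n/q$. Then these frames have refinements, equal frames receiving equal refinements, such that $\size(\wt P_j)\le q\size(P_j)+\ee n$ for all $j$, and
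\[ \Big|A\cap\bigcup_{j\in J}\wt P_j\Big|\ge q\Big|A^*\cap\bigcup_{j\in J}P_j\Big|-\ee n \]
for all $J\subset\{1,\dots,t\}$. The same inequality holds for $B$ and $B^*$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:two}
For all $K\ge2$ and $d,t\ge1$ there is $C=C(K,d,t)$ with the following property. Let $0<\ee\le1/2$, and let $A,B\subset\Z$ satisfy $n/K\le|B|\le|A|=n$, where $n\ge\ee^{-1}$. Let $\Gamma\subset A\times B$ satisfy
\[ |\Gamma|\ge(1-\ee^C)|A||B|,\qquad |A+_\Gamma B|\le Kn. \]
Then there is an $(\ee,d,t)$-model $(A^*,B^*)$ of index $q$, with $\ee^{-1}\le n/q\le\ee^{-C}$, such that
\[ q|A^*+B^*|\le|A+_\Gamma B|+\ee n. \]
\end{theorem}

Many inverse theorems concern a single set, and for these the two samples must coincide.

\begin{theorem}\label{thm:one}
Under the hypotheses of Theorem~\ref{thm:two}, suppose that $A=B$. Then there is an $(\ee,d,t)$-model $(A^*,A^*)$ of index $q$, with $\ee^{-1}\le n/q\le\ee^{-C}$, such that
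\[ q|A^*\dotplus A^*|\le|A+_\Gamma A|+\ee n. \]
\end{theorem}

The transference principle follows by applying an inverse theorem to the model. Given $d,t,M$, let $\cov(X)$ be the least total size of $t$ convex progressions that cover $X$ and have frames of rank at most $d$ and size at most $M|X|$. Put $\cov(X)=\infty$ if there is no such covering.

\begin{corollary}\label{cor:transfer}
For all $K,M\ge2$ and $d,t\ge1$ there is $C$ with the following property. Let $F\colon[0,K]\to[0,\infty)$ be nondecreasing and let $0<\ee\le1/2$. Let $A,B\subset\Z$ and $\Gamma\subset A\times B$ satisfy
\[ |A|=|B|=n\ge M,\qquad |\Gamma|\ge(1-\delta)n^2,\qquad |A+_\Gamma B|\le\kappa n, \]
where $\kappa+\ee\le K$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\delta\le\ee^C$, and $\cov(X)\le F(|X+Y|/|X|)\,|X|$ for all $X,Y\subset\Z$ with $|X|=|Y|\ge M$ and $|X+Y|\le K|X|$.
\item[(b)] $A=B$, $\delta\le\ee^C$, and the same holds with $X\dotplus X$ in place of $X+Y$.
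\item[(c)] $A=B$, $\delta\le\exp(-C\log^{12}(1/\ee))$, and the same holds with $X+X$ in place of $X+Y$.
\end{enumerate}
Then all but $\ee n$ elements of $A$ are covered by $t$ convex progressions of rank at most $d$ and total size at most $(F(\kappa+\ee)+\ee)n$.
\end{corollary}

By Freiman's theorem, such a function $F$ exists for every $K$ once $d$ and $M$ are large. The corollary applies to the best possible $F$, whether or not that function is known. Definition~\ref{def:model} does not require the $P_j$ to cover $A^*$, so the model theorems also apply to results that locate a dense piece of a set, such as those in~\cite{EGM,JM}. In Section~\ref{sec:apps} we give two examples. One is the polynomial robust $3k-4$ theorem up to doubling $3$, which is~\cite[Conjecture 1.3]{Shao}. The other is a robust form of Jin's theorem~\cite{Jin} for doubling above $3$.

The results have some limits. We do not improve the removal lemma, we do not treat dense subsets of $\Z/p\Z$, and our exponents are large. In rank at least two, a generalized arithmetic progression lifts only to a convex progression. In case (c) the bound is quasi-polynomial, because the diagonal sums $x+x$ are handled by a quantitative form of Roth's theorem.

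In Section~\ref{sec:tech} we reduce Theorems~\ref{thm:two} and~\ref{thm:one} to a sampling proposition and a lifting proposition, which are proved in Sections~\ref{sec:sampling} and~\ref{sec:lifting}. The model is a random residue class, in coordinates supplied by Freiman's theorem. It is small enough to avoid the missing pairs; Fox and Lov\'asz~\cite{FL} use a random subspace of $\mathbb F_p^n$ in a similar way. The difficulty is that so small a sample might have structure that $A$ lacks. We exclude this by taking the modulus to be a product of random primes of rapidly decreasing sizes.

\section{Technical version of the main theorems}\label{sec:tech}

We write $e(x)=e^{2\pi ix}$. For a finitely supported $f\colon\Z\to\mathbb C$ put
\[ \|f\|_u=\sup_{\theta\in\R}\Big|\sum_xf(x)e(\theta x)\Big|. \]
Let $f_{a,q}$ be the restriction of $f$ to the class $a\bmod q$, extended by zero. Define $X_{a,q}$ similarly for $X\subset\Z$.

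\begin{proposition}\label{prop:sample}
There is an absolute constant $C_0\ge20$ with the following property. Let $R\ge2$ and $N>R^{C_0}$. Then there is a random positive integer $q$, always having no prime factor $\le R$ and satisfying $R^{10}\le N/q\le R^{C_0}$, such that the following hold for a uniformly random class $a\bmod q$ and any interval $I$ of length $N$.
\begin{enumerate}
\item[(i)] If $|f|\le1_I$, then $\E\,(q\|f_{a,q}\|_u-\|f\|_u)_+\le R^{-5}N$.
\item[(ii)] If $X\subset I\cap\Z$, then $\E\,\big|q|X_{a,q}|-|X|\big|\le R^{-5}N$.
\item[(iii)] If $\alpha\in\R$, then with probability at least $1-R^{-5}$ every integer $c$ with $|\alpha-c/q|\le R/N$ is divisible by $q$.
\item[(iv)] Let $X\subset I\cap\Z$ and $Y\subset\Z$. Suppose that at most $R^{-3C_0}N^2$ pairs in $X\times X$ have their sum in $Y$. Then $X_{a,q}\dotplus X_{a,q}$ is disjoint from $Y$ with probability at least $1-R^{-5}$.
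\end{enumerate}
\end{proposition}

The second proposition concerns a box $Q=\prod_{i=1}^r\{0,\dots,n_i-1\}$. Put $N_1=1$, $N_{i+1}=4n_iN_i$ and
\[ N=N_{r+1}=4^r|Q|,\qquad \pi(x)=\sum_{i=1}^rN_ix_i,\qquad D_0=\prod_{i=1}^r[-n_i,n_i]. \]
Then $|\pi|\le N/3$ on $D_0$. Also $\pi$ is injective on $Q+Q$, and it maps $\Z^r\cap\frac32D_0$ injectively into $I=[-N/2,N/2]$. Given a modulus $q$, write $Q_a=\{x\in Q\colon\pi(x)\equiv a\bmod q\}$.

\begin{proposition}\label{prop:lift}
For all $r,d,t\ge1$ there is $C_1\ge10$ with the following property. Let $0<\eta\le1/2$ and $R=\eta^{-C_1}$. Let $E_1,E_2\subset Q$, and let $\sigma\colon\Z^r\to\Z$ be a homomorphism that is injective on $Q$. Then there are a family $\CF$ of at most $R$ functions $f$ with $|f|\le1_I$, and a set $\Omega$ of at most $R$ real numbers, for which the following holds.

Let $q$ have no prime factor $\le R$, and let $m=N/q\ge R$. Call a class $a\bmod q$ \emph{good} if $q\|f_{a,q}\|_u\le\|f\|_u+N/R$ for all $f\in\CF$. Suppose that
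\begin{enumerate}
\item[(H1)] all but at most $q/R$ classes are good, and the classes $a_1,a_2$ are good;
\item[(H2)] if $\alpha\in\Omega$, $c\in\Z$ and $|\alpha-c/q|\le R/N$, then $q\mid c$.
\end{enumerate}
Let $P_1,\dots,P_t$ be convex progressions in frames of rank at most $d$ and size at most $m/\eta$. Then these frames have refinements, equal for equal frames, such that $\size(\wt P_j)\le q\size(P_j)+\eta N$ for all $j$, and
\begin{equation}\label{eq:lift}
\Big|\sigma(E_i)\cap\bigcup_{j\in J}\wt P_j\Big|\ge q\Big|\sigma(E_i\cap Q_{a_i})\cap\bigcup_{j\in J}P_j\Big|-\eta N
\end{equation}
for $i=1,2$ and all $J\subset\{1,\dots,t\}$.
\end{proposition}

We use Freiman's theorem in the following form~\cite{Bilu}. If $X\subset\Z$ satisfies $|X+X|\le K|X|$ and is large in terms of $K$, then a translate of $X$ lies in $\sigma(Q)$. Here $Q$ is a box of dimension $r=O_K(1)$ with $|Q|=O_K(|X|)$, and $\sigma\colon\Z^r\to\Z$ is a homomorphism that is injective on $Q+Q$.

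\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:one} assuming Propositions~\ref{prop:sample} and~\ref{prop:lift}]
Put $\delta=\ee^C$ and $S=A+_\Gamma B$. If $\delta n^2<1$, then $\Gamma=A\times B$ and we take $q=1$, $A^*=A$, $B^*=B$. So assume $n\ge\delta^{-1/2}$.

We begin with the usual count of paths of length three, as in~\cite[Section 2.3]{Shao}. Let $A_0$ be the set of elements of $A$ with at least $\frac34|B|$ neighbours in $\Gamma$, and define $B_0$ symmetrically. Then $|A\setminus A_0|\le4\delta|A|$ and $|B\setminus B_0|\le4\delta|B|$. Given $(a,b)\in A_0\times B_0$, the element $a$ has at least $|B|/2$ neighbours $b'\in B_0$, and each such $b'$ has at least $|A|/2$ common neighbours $a'$ with $b$. The identity
\[ a+b=(a+b')-(a'+b')+(a'+b) \]
therefore gives $|A_0+B_0|\le4|S|^3/(|A||B|)=O_K(n)$. By the Pl\"unnecke--Ruzsa inequalities~\cite{TV}, the set $A_0\cup B_0$ has doubling $O_K(1)$.

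After a common translation we may thus write $A_0=\sigma(E_1)$ and $B_0=\sigma(E_2)$ with $E_1,E_2\subset Q$, where $Q,\sigma$ come from Freiman's theorem. Note that $N\asymp_Kn$. Let $E_3=(Q+Q)\cap\sigma^{-1}(S)$.

Choose $\eta=\ee^{O_K(1)}\le\ee$ so that $\eta N\le\ee n/2$ and $n/\ee\le N/\eta$. Let $R,\CF,\Omega$ be given by Proposition~\ref{prop:lift}. If $C$ is large enough, then $N>R^{C_0}$, $\delta n^2\le R^{-3C_0}N^2$ and $4\delta\le\ee/2$.

Choose $q$ as in Proposition~\ref{prop:sample}. For Theorem~\ref{thm:two} let $a_1,a_2$ be independent uniform classes modulo $q$. For Theorem~\ref{thm:one} let $a_1=a_2$ be uniform. Since $q$ is odd, $a_3=a_1+a_2$ is uniform in both cases. Put
\[ A^*=\sigma(E_1\cap Q_{a_1}),\qquad B^*=\sigma(E_2\cap Q_{a_2}). \]

By (i) and Markov's inequality, a random class fails to be good with probability at most $R^{-3}$. Hence (H1) fails with probability at most $R^{-2}+2R^{-3}$. By (iii), (H2) fails with probability at most $R^{-4}$. By (ii), outside an event of probability $3R^{-4}$ we have
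\begin{equation}\label{eq:sizes}
\big|q|\pi(E_i)_{a_i,q}|-|E_i|\big|\le N/R\le\ee n/2\qquad(i=1,2,3).
\end{equation}

For Theorem~\ref{thm:two}, the expected number of pairs of $A^*\times B^*$ outside $\Gamma$ is at most $\delta n^2\,\E q^{-2}\le R^{-C_0}$. So $A^*+B^*\subset S$ with probability at least $1-R^{-5}$. For Theorem~\ref{thm:one}, apply (iv) with $X=\pi(E_1)$ and $Y=\Z\setminus\pi(E_3)$. It shows that $A^*\dotplus A^*\subset S$ with probability at least $1-R^{-5}$.

Since $R\ge2^{10}$, all these events can occur together. The sumset in question then has at most $|\pi(E_3)_{a_3,q}|$ elements. So~\eqref{eq:sizes} gives the required bound on it, as well as part (1) of Definition~\ref{def:model}. Proposition~\ref{prop:lift} gives part (2). Finally, $R^{10}\le N/q\le R^{C_0}$ gives $\ee^{-1}\le n/q\le\ee^{-C}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sample}}\label{sec:sampling}

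We first treat a single prime that is a small power of $N$. For $X,Y\subset\Z$, let $b(X,Y)$ be the number of pairs $(x,y)\in X\times X$ with $x\ne y$ and $x+y\in Y$.

\begin{lemma}\label{lem:step}
There is an absolute constant $c_0\in(0,1)$ such that the following holds for all large real $N$. Let $I$ be an interval of length $N$ and put $H=N^{1/20}$. Let $p$ be a uniformly random prime in $(H,2H]$, and let $a$ be uniform modulo $p$. Then for $|f|\le1_I$, $X\subset I\cap\Z$, $Y\subset\Z$ and $\alpha\in\R$:
\begin{enumerate}
\item[(i)] $\E\,(p\|f_{a,p}\|_u-\|f\|_u)_+\le N^{1-c_0}$;
\item[(ii)] $\E\,\big|p|X_{a,p}|-|X|\big|\le N^{1-c_0}$;
\item[(iii)] the probability that $|\alpha-c/p|\le H/N$ for some integer $c$ with $p\nmid c$ is at most $N^{-c_0}$;
\item[(iv)] $\E\,p^2b(X_{a,p},Y)$ is at most $b(X,Y)+N^{2-c_0}$, and it is also $O(b(X,Y)\log N)$.
\end{enumerate}
\end{lemma}

In (i) the maximizing frequency may depend on both $p$ and $a$. We glue these frequencies together by comparing different primes. A related gluing appears in the work of Matom\"aki, Radziwi{\l}{\l} and Tao~\cite{MRT} and of Walsh~\cite{Walsh} on multiplicative functions.

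\begin{proof}
There are $\asymp H/\log H$ choices for $p$. For $|g|\le1_I$, orthogonality and the large sieve give
\begin{equation}\label{eq:sieve}
\E\,\Big|p\sum_xg_{a,p}(x)-\sum_xg(x)\Big|^2=\E_p\sum_{c=1}^{p-1}\Big|\sum_xg(x)e(cx/p)\Big|^2\ll\frac{N^2\log H}{H}.
\end{equation}
This proves (ii). Non-integer fractions with distinct prime denominators in $(H,2H]$ differ by at least $1/(4H^2)$. So at most one prime is counted in (iii), which proves that part.

\subsection*{Proof of (i)}
Put $\gamma=H^{-1/100}$. Let $\CB$ be the set of $v=(p,a)$ with $p\|f_{a,p}\|_u\ge\|f\|_u+\gamma N$. Since $p\|f_{a,p}\|_u\ll N$ always, it suffices to show that $\CB$ has probability less than $\gamma$. Suppose not. For $v\in\CB$ choose $\theta_v$ and $|c_v|=1$ such that
\[ g_v(x)=c_v\,p\,1_I(x)1_{x\equiv a\,(p)}\,e(\theta_vx) \]
satisfies $\sum_xf(x)g_v(x)=p\|f_{a,p}\|_u$. By Cauchy--Schwarz,
\begin{equation}\label{eq:gram}
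\E_{v,v'}1_\CB(v)1_\CB(v')\langle g_v,g_{v'}\rangle=\big\|\E_v1_\CB(v)g_v\big\|_2^2\gg\gamma^4N.
\end{equation}
For fixed $p$ the function $\E_a1_\CB(v)g_v$ is bounded by $1$. So the terms with $p=p'$ contribute $O(N\log H/H)$. If $p\ne p'$, summing a geometric series gives $|\langle g_v,g_{v'}\rangle|\ll\min(N,1/\Delta)$, where $\Delta$ is the distance from $\theta_v-\theta_{v'}$ to $\frac1{pp'}\Z$.

Put $\tau=\gamma^{-5}/N$, and call $v,v'\in\CB$ adjacent if $p\ne p'$ and $\Delta\le\tau$. By~\eqref{eq:gram}, a random pair is adjacent with probability $\gg\gamma^4$. By Cauchy--Schwarz again, there are $v_1,v_2$, with distinct primes $p_1,p_2$, whose common neighbourhood has probability $\gg\gamma^8$. For a common neighbour $v=(p,a)$ there are integers $c,c',c_1,c_2$ with
\[ \theta_v-\theta_{v_1}=\frac cp+\frac{c_1}{p_1}+O(\tau),\qquad \theta_v-\theta_{v_2}=\frac{c'}p+\frac{c_2}{p_2}+O(\tau). \]
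Thus the fraction $(c-c')/p+c_1/p_1-c_2/p_2$ is within $O(\tau)$ of $\theta_{v_2}-\theta_{v_1}$. As $\tau=o(H^{-4})$, this fraction is the same for all common neighbours. Since $p$ and $p_2$ differ from $p_1$, so is the class of $c_1$ modulo $p_1$.

Hence there is one $\theta_0$ such that each of these $\theta_v$ is within $O(\tau)$ of $\theta_0+\frac1p\Z$. The quantity $p|\sum_xf_{a,p}(x)e(\theta x)|$ has period $1/p$ in $\theta$, and it changes by $O(\gamma^2N)$ when $\theta$ changes by $\gamma^2/N$. By the pigeonhole principle there is a single $\theta$ for which
\[ p\Big|\sum_xf_{a,p}(x)e(\theta x)\Big|\ge\|f\|_u+\gamma N/2 \]
with probability $\gg\gamma^{15}$. For $g(x)=f(x)e(\theta x)$ the left side of~\eqref{eq:sieve} is then $\gg\gamma^{17}N^2$, a contradiction.

\subsection*{Proof of (iv)}
After translating $X$ and $Y$ we may assume $X\subset[0,N]$, and then that $Y\subset[0,2N]$. Put $\omega_p(z)=p1_{p\mid z}-1$ and $\omega=\E_p\omega_p$. Then
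\[ \E\,p^2b(X_{a,p},Y)=\sum_{x\ne y}1_X(x)1_X(y)1_Y(x+y)\big(1+\omega(x-y)\big). \]
An integer $z$ with $0<|z|\le N$ has at most $20$ prime factors above $H$, so $1+\omega(z)\ll\log N$. This gives the second bound.

For the first bound we must estimate the contribution of $\omega$. Including the terms $x=y$ costs $O(NH)$. Embed the sum in a cyclic group of prime order between $10N$ and $20N$. The forms $x,y,x+y,x-y$ are pairwise independent. So the generalized von Neumann inequality (three applications of Cauchy--Schwarz; see~\cite[Chapter 11]{TV}) bounds the contribution by $O(N^2W^{1/8})$, where
\[ W=N^{-4}\sum_{z\in\Z,\ h\in\Z^3}\ \prod_{v\in\{0,1\}^3}(\omega1_{[-N,N]})(z+v\cdot h). \]

Expand each factor $\omega$ as an average over a prime $p_v$. The product $\prod_v\omega_{p_v}(z+v\cdot h)$ has size $O(H^8)$ and period $O(H^8)$, and it is summed over a convex region of diameter $O(N)$. Replacing it by its mean changes $W$ by $O(H^{16}/N)=O(H^{-4})$.

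The mean factors over the distinct primes. Any three of the forms $z+v\cdot h$ are independent modulo $p$, the mean of $\omega_p$ is zero, and the mean of $|\omega_p|$ is at most $2$. So a prime occurring $k$ times contributes $0$ if $k\le3$, and $O(H^{k-3})$ otherwise. The only surviving cases are one prime occurring eight times and two primes occurring four times each. Therefore
\[ W\ll\Big(\frac{\log H}H\Big)^7H^5+\Big(\frac{\log H}H\Big)^6H^2+H^{-4}\ll H^{-1}, \]
which proves the first bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Start with $q_0=1$, and write $M_j=N/q_j$. As long as $M_j>R^{C_0}$, choose a uniformly random prime $p_j\in(M_j^{1/20},2M_j^{1/20}]$ and put $q_{j+1}=q_jp_j$. Let $q$ be the final value. If $C_0$ is large, then all the primes exceed $R$ and $R^{10}\le N/q\le R^{C_0}$. For every outcome, the sum over the steps performed satisfies
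\begin{equation}\label{eq:geom}
\sum_jM_j^{-c_0}\le2R^{-c_0C_0}\le R^{-5}.
\end{equation}

Choose $a$ by passing at each step to a uniformly random subclass. A class modulo $q_j$ is identified with $\Z$ by an affine map. This map preserves $\|\cdot\|_u$ and takes $I$ to an interval of length $M_j$, so Lemma~\ref{lem:step} applies conditionally at each step. Summing the increments of $\|f_{a,q_j}\|_u/M_j$ and of $|X_{a,q_j}|/M_j$, and using~\eqref{eq:geom}, we obtain (i) and (ii).

For (iii), suppose that $|\alpha-c/q|\le R/N$ with $q\nmid c$. Let $j$ be the first index with $q_{j+1}c/q\in\Z$. Then $q_jc/q$ is a non-integer fraction with denominator $p_j$, and it lies within $R/M_j$ of $q_j\alpha$. By Lemma~\ref{lem:step}(iii) and~\eqref{eq:geom}, this happens at some step with probability at most $R^{-5}$.

For (iv), put $\beta_j=b(X_{a,q_j},Y)/M_j^2$, so that $\beta_0\le R^{-3C_0}$. Use the first bound in Lemma~\ref{lem:step}(iv) until the first index $j$ with $M_j\le R^{3C_0/c_0}$. At that point $\E\beta_j\le3R^{-3C_0}$. Since $M_{j+1}\le M_j^{19/20}$, the number of remaining steps is bounded by an absolute constant, and for these we use the second bound. We obtain
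\[ \E\,b(X_{a,q},Y)\le R^{2C_0}\cdot3R^{-3C_0}(C_0\log R)^{O(1)}\le R^{-5}. \qedhere \]
\end{proof}

\section{Proof of Proposition~\ref{prop:lift}}\label{sec:lifting}

In this section implied constants depend only on $r,d,t$, or, in the two lemmas, only on the dimension. We use standard facts from the geometry of numbers~\cite{Cassels,TV}. In particular, a lattice has a basis whose norms are at most a constant times its last successive minimum. For a symmetric convex body $D$ we also have $|\Lambda\cap2D|\ll|\Lambda\cap D|$ and $\vol(D)\ll|\Lambda\cap D|\det\Lambda$.

\begin{lemma}\label{lem:boundary}
Let $\Lambda$ be a lattice in a normed space of dimension at most $s$ with unit ball $D$, and let $0<\lambda<\rho\le1$. Suppose that no successive minimum of $\Lambda$ lies in $(\lambda,\rho]$. Let $U$ be the span of the lattice vectors of norm at most $\lambda$. Let $C$ be a convex set of diameter at most $2$, and let $w\in U$ satisfy $\|w\|\le\gamma$, where $\lambda\le\gamma\le1$. Then the number of $x\in\Lambda$ for which exactly one of $x,x+w$ lies in $C$ is $O(\gamma\rho^{-s}|\Lambda\cap D|)$.
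\end{lemma}

\begin{proof}
We may assume $U\ne\{0\}$. Lattice points in different cosets of $U$ are more than $\rho$ apart, so the points in question lie in $O(\rho^{-s})$ cosets. Within one coset, they are at distance at most $\gamma$ from the boundary of the section of $C$. Attach to each a fundamental cell of $\Lambda\cap U$ of diameter $O(\lambda)$. These disjoint cells lie in an $O(\gamma)$-neighbourhood of that boundary, which by convexity has volume $O(\gamma\vol(D\cap U))$. So each coset contributes $O(\gamma|\Lambda\cap D|)$ points.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\Lambda$ be a lattice in a normed space $U$, with a basis of vectors of norm at most $\lambda$. Let $\chi\colon\Lambda\to\R/\Z$ be a homomorphism with $\|\chi(u)\|_{\R/\Z}<1/10$ whenever $\|u\|\le\gamma$. If $\gamma/\lambda$ is sufficiently large, then $\chi$ is the reduction modulo $1$ of a linear functional on $U$ of norm $O(1/\gamma)$.
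\end{lemma}

\begin{proof}
Define $\psi$ on the basis by the representatives of $\chi$ in $(-\frac1{10},\frac1{10})$, and extend linearly. A lattice point of norm at most $\gamma/2$ can be reached from $0$ by steps of $\pm$ basis vectors without leaving the ball of radius $\gamma$: round down the coordinates along the segment. If $|\psi|<1/10$ at one point of this walk, then $|\psi|<1/5$ at the next, and so $|\psi|<1/10$ there by hypothesis. Hence $|\psi|<1/10$ at all lattice points of norm at most $\gamma/2$. It follows that $\psi=O(1)$ on the ball of radius $\gamma/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
We shall find short vectors $y_0,\dots,y_{q-1}$, one in each residue class, such that translating the progressions by $\sigma(y_i)$ hardly changes the number of points they capture. There are five steps.

\subsection*{Step 1: the test functions}
Put $s=r+td$, and let $k$ be large in terms of $r,d,t$. Define $\rho_0=\eta^k$ and $\rho_{i+1}=\rho_i^{8k}$.

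Fix $\rho\in\{\rho_0,\dots,\rho_{2s}\}$ and $E\in\{E_1,E_2\}$. There is a decomposition $1_{\pi(E)}=f^\sharp1_I+f^\flat$ in which
\begin{equation}\label{eq:decomp}
f^\sharp(x)=\sum_\xi c_\xi e(\xi x),\qquad \|f^\flat\|_u\le\rho^kN,\qquad \|f^\flat\|_2^2\le N,
\end{equation}
where the sum has at most $4\rho^{-2k}$ terms and $|c_\xi|\le1$. Indeed, as long as the remainder violates the bound on $\|\cdot\|_u$, subtract its orthogonal projection onto an offending character on $I\cap\Z$. Each step lowers its mean square by at least $\rho^{2k}/4$.

Put $f=\rho^{2k}f^\flat/5$ and $|f|^2$ into $\CF$, for every $\rho$ and $E$. If $C_1$ is large, then every good class $a$ satisfies
\begin{equation}\label{eq:good}
\|f^\flat_{a,q}\|_u\le2\rho^km,\qquad \|f^\flat_{a,q}\|_2^2\le2m.
\end{equation}

Let $\Xi_\rho\subset\R$ consist of the frequencies in~\eqref{eq:decomp} for $E_1$ and $E_2$, together with $1/N_1,\dots,1/N_r$. Let $\Omega$ consist, for every $\rho$, of all integer combinations of at most $s$ elements of $\Xi_\rho$ with coefficients bounded by $\rho^{-C_2k}$. Here $C_2$ is large in terms of $r,d,t$. Finally, choose $C_1$ so that $R$ exceeds $|\CF|$, $|\Omega|$ and all the quantities $\rho^{-O(k)}$ below.

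\subsection*{Step 2: a common lattice}
Now let $q,a_1,a_2$ and the $P_j$ be given. Call a frame \emph{active} if some $P_j$ in it contains at least $\eta m/(2t)$ points of $\sigma(Q_{a_1})$ or of $\sigma(Q_{a_2})$. We leave the other frames unrefined and discard their progressions. This changes the right side of~\eqref{eq:lift} by at most $\eta N/2$. If no frame is active we are done.

Let $(\Lambda_j,\phi_j,D_j)$, $1\le j\le t'$, be the distinct active frames. Add the frame $(\Lambda_0,\sigma,D_0)$, where $\Lambda_0=\{x\in\Z^r\colon q\mid\pi(x)\}$. Each coset of $\Lambda_0$ in $\Z^r$ has at most $2m$ points in $D_0$. Define
\[ \Lambda=\big\{u=(u_0,\dots,u_{t'})\in\Lambda_0\times\dots\times\Lambda_{t'}\colon \phi_j(u_j)=\sigma(u_0)\text{ for }1\le j\le t'\big\}. \]
This lattice has rank at most $s$. Give its span the norm $\|u\|=\max_j\|u_j\|_{D_j}$. The functional $h(u)=\pi(u_0)/q$ is integer-valued on $\Lambda$, and $|h(u)|\le m\|u\|$.

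The lattices $\Lambda,\Lambda_0,\dots,\Lambda_{t'}$ have at most $2s$ successive minima in total. So we can fix $\rho\in\{\rho_0,\dots,\rho_{2s}\}$ such that none of them lies in $(\lambda,\rho]$, where $\lambda=\rho^{8k}$. Let $U$ and $U_j$ be the spans of the vectors of norm at most $\lambda$ in $\Lambda$ and $\Lambda_j$. Then $U\subset\prod_jU_j$. The lattice $\Lambda_U=\Lambda\cap U$ contains every vector of $\Lambda$ of norm at most $\rho$, and it has a basis of norm $O(\lambda)$. All the frames have size at most $m/\rho$.

We claim that
\begin{gather}
\big|\{h(u)\colon u\in\Lambda_U,\ \|u\|\le\gamma\}\big|\gg\gamma^s\rho m\qquad(0<\gamma\le\rho),\label{eq:many}\\
\big|\{u\in\Lambda\colon h(u)=0,\ \|u\|\le1\}\big|\le1/\rho.\label{eq:few}
\end{gather}

For each $j\ge1$, activity gives a subset $X_j$ of $Q_{a_1}$ or $Q_{a_2}$, of size at least $\eta m/(2t)$, whose image under $\sigma$ lies in a translate of $\phi_j(\Lambda_j\cap D_j)$. On $\prod_jX_j$, the map $(x_j)_j\mapsto(x_j-x_1)_{j\ge2}$ takes at most $(2m)^{t'-1}$ values. So it has a fibre of size at least $(\eta/4t)^tm\ge\rho m$. Differences within this fibre give at least $\rho m$ points of $\bigcap_j(X_j-X_j)$. Each is the component $u_0$ of some $u\in\Lambda$ with $\|u\|\le2$, and these vectors have distinct values of $h$. A proportion $\gg\gamma^s$ of them lie in one ball of radius $\gamma/2$. Taking differences proves~\eqref{eq:many}.

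If $u$ is counted in~\eqref{eq:few}, then $u_0=0$, and so $\phi_j(u_j)=0$ for all $j\ge1$. The number of choices for $u_j$ is at most $|\Lambda_j\cap2D_j|/|\phi_j(\Lambda_j\cap D_j)|\ll\eta^{-2}$. This proves~\eqref{eq:few}, since $\rho\le\eta^k$.

Write $h(\Lambda_U)=g\Z$ with $g\ge0$. By~\eqref{eq:many} with $\gamma=\rho$, we have $1\le g\le\rho^{-O(1)}$, and there is $u^*\in U$ with
\begin{equation}\label{eq:ustar}
\|u^*\|\le1,\qquad |h(u^*)|\ge\rho^{O(1)}m.
\end{equation}

Let $l=\dim U$ and $\Lambda'=\Lambda_U\cap\ker h$. We next show that $\Lambda'$ has a basis $b_1,\dots,b_{l-1}$ with
\begin{equation}\label{eq:basis}
\|b_i\|\le\rho^{-O(1)}.
\end{equation}
We may assume $l\ge2$. Normalize volumes so that $\Lambda_U$ and $\Lambda'$ have determinant $1$, and let $D$ be the unit ball of $U$. As $\Lambda_U$ has a fundamental cell inside $D$, \eqref{eq:many} gives $\vol(D)\gg|\Lambda_U\cap D|\ge\rho^{O(1)}m$. The central section of a symmetric convex body is the largest of its parallel sections, so $\vol(D)\le(2m/g)\vol(D\cap\ker h)$. Hence $\vol(D\cap\ker h)\ge\rho^{O(1)}$. By Minkowski's second theorem, the product of the successive minima of $\Lambda'$ is at most $\rho^{-O(1)}$. Each of them is at least $\rho$, by~\eqref{eq:few}. This proves~\eqref{eq:basis}. Complete the $b_i$ to a basis of $\Lambda_U$ by a vector $b_0$ with $h(b_0)=g$.

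\subsection*{Step 3: a system of congruences}
Call $\xi\in\Xi_\rho$ \emph{resonant} if there is a linear functional $\psi_\xi$ on $U$, of norm at most $\rho^{-5k}$, such that
\[ \kappa_\xi(u):=\xi\pi(u_0)-\psi_\xi(u)=q\xi h(u)-\psi_\xi(u) \]
is integer-valued on $\Lambda_U$. Fix one such functional for each resonant $\xi$. Each $1/N_i$ is resonant. Indeed, writing $u_0=(x_1,\dots,x_r)$, we can and do take
\begin{equation}\label{eq:digits}
\psi_{1/N_i}(u)=\sum_{j<i}\frac{N_j}{N_i}x_j,\qquad \kappa_{1/N_i}(u)=\sum_{j\ge i}\frac{N_j}{N_i}x_j.
\end{equation}
We claim that some $v\in\Lambda_U$ satisfies
\begin{equation}\label{eq:cong}
h(v)\equiv1\pmod q,\qquad \kappa_\xi(v)\equiv0\pmod q\quad\text{for all resonant }\xi.
\end{equation}

For $i\ge1$, the integers $\kappa_\xi(b_i)=-\psi_\xi(b_i)$ have size at most $\rho^{-O(k)}$, by~\eqref{eq:basis}. Choose a maximal set $\Xi'$ of resonant frequencies $\zeta$ for which the restrictions of the $\kappa_\zeta$ to $\Lambda'$ are linearly independent. Then $|\Xi'|<s$. Let $\Delta$ be a nonzero maximal minor of the matrix $(\kappa_\zeta(b_i))_{\zeta\in\Xi',\,i\ge1}$, with $\Delta=1$ if $\Xi'$ is empty.

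Both $g$ and $|\Delta|$ are at most $R$, so they are coprime to $q$. We can therefore choose the coefficient of $b_0$ in $v$ so that $h(v)\equiv1$, and then the other coefficients so that $\kappa_\zeta(v)\equiv0$ for all $\zeta\in\Xi'$.

Now let $\xi$ be any resonant frequency. By Cramer's rule there are integers $m_\zeta$ of size at most $\rho^{-O(k)}$ such that $\kappa=\Delta\kappa_\xi-\sum_{\zeta\in\Xi'}m_\zeta\kappa_\zeta$ vanishes on $\Lambda'$. Hence $g\kappa=ch$, where $c=\kappa(b_0)\in\Z$. The number $\alpha=g(\Delta\xi-\sum m_\zeta\zeta)$ lies in $\Omega$, and the identity $g\kappa=ch$ reads
\[ (q\alpha-c)h=g\Big(\Delta\psi_\xi-\sum_{\zeta\in\Xi'}m_\zeta\psi_\zeta\Big). \]
Evaluating at the point $u^*$ of~\eqref{eq:ustar} gives $|q\alpha-c|\le\rho^{-O(k)}/m$, so $|\alpha-c/q|\le R/N$. By (H2), $q$ divides $c$. Thus $g\kappa(v)\equiv0$, and so $\kappa_\xi(v)\equiv0\pmod q$. This proves~\eqref{eq:cong}.

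\subsection*{Step 4: the refinements}
Put $w=v/q\in U$. Then $\kappa_\xi(w)\in\Z$ for all resonant $\xi$. Applying~\eqref{eq:digits} for $i=r,r-1,\dots,1$ shows that $w_0\in\Z^r$. Also $\pi(w_0)=h(v)\equiv1\pmod q$. Define
\[ \wt\Lambda_j=\Lambda_j+\Z w_j\qquad(1\le j\le t'). \]
These give refinements, because $\phi_j(w_j)=\sigma(w_0)\in\Z$.

For $0\le i<q$ choose $z^{(i)}\in iw+\Lambda_U$ of norm $O(\lambda)$, with $z^{(0)}=0$, and put $y_i=z^{(i)}_0\in\Z^r$. Then $\pi(y_i)\equiv i\pmod q$. For resonant $\xi$ we have $\kappa_\xi(z^{(i)})\in\Z$, and hence
\begin{equation}\label{eq:res}
\|\xi\pi(y_i)\|_{\R/\Z}\le|\psi_\xi(z^{(i)})|\ll\rho^{-5k}\lambda=\rho^{3k}.
\end{equation}

The lattice $\wt\Lambda_j$ is the union of the cosets $\Lambda_j+z^{(i)}_j$ for $0\le i<q$, and $z^{(i)}_j\in U_j$. By Lemma~\ref{lem:boundary}, each convex progression $P$ in this frame satisfies
\[ \size(\wt P)\le q\big(\size(P)+O(\lambda\rho^{-s-1}m)\big)\le q\size(P)+\eta N. \]

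\subsection*{Step 5: counting the captured points}
Let $(E,a)$ be $(E_1,a_1)$ or $(E_2,a_2)$. Fix a set $J$ of indices of the remaining progressions, and put
\[ X=Q_a\cap\sigma^{-1}\Big(\bigcup_{j\in J}P_j\Big),\qquad \wt X=Q\cap\sigma^{-1}\Big(\bigcup_{j\in J}\wt P_j\Big). \]
Then $|X|\le2m$. We have
\begin{align}
|(X+u_0)\setminus X|&\ll\gamma\rho^{-s-1}m&&(u\in\Lambda_U,\ \|u\|\le\gamma,\ \lambda\le\gamma\le1),\label{eq:inv}\\
|(X+y_i)\setminus\wt X|&\ll\lambda\rho^{-s-1}m&&(0\le i<q).\label{eq:inside}
\end{align}
To see this, represent $\sigma(x)$, for each $x\in X$, by a lattice point in the convex set defining one of the progressions. Distinct $x$ have distinct representatives. If $x+u_0\notin X$, then either $x+u_0$ lies outside the convex hull of $Q$, or adding the appropriate component of $u$ moves the representative out of its convex set. Lemma~\ref{lem:boundary} bounds both possibilities. This gives~\eqref{eq:inv}, and the same argument with $z^{(i)}$ gives~\eqref{eq:inside}.

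Let $\Phi(\theta)=\sum_{x\in X}e(\theta\pi(x))$, and take the decomposition~\eqref{eq:decomp} for our $\rho$ and $E$. Since $X+y_i\subset\frac32D_0$, we have
\begin{equation}\label{eq:split}
|E\cap(X+y_i)|=\sum_\xi c_\xi\Phi(\xi)e(\xi\pi(y_i))+\sum_{x\in X}f^\flat(\pi(x+y_i)).
\end{equation}

Consider the first sum. Suppose that $|\Phi(\xi)|\ge\rho^{3k}m$. For $u\in\Lambda_U$ with $\|u\|\le\rho^{4k}$, the bound~\eqref{eq:inv} gives
\[ |e(\xi\pi(u_0))-1|\,|\Phi(\xi)|\ll\rho^{4k-s-1}m, \]
so $\|\xi\pi(u_0)\|_{\R/\Z}<1/10$. By Lemma~\ref{lem:linear}, $\xi$ is resonant, and~\eqref{eq:res} applies. Thus for every $\xi$, whether or not $\Phi(\xi)$ is large, we have $|\Phi(\xi)|\,|e(\xi\pi(y_i))-1|\ll\rho^{3k}m$. The first sum in~\eqref{eq:split} therefore differs from its value at $i=0$ by $O(\rho^km)$.

Now consider the second sum, and suppose that the class $a+i$ is good. Put $\gamma=\rho^{s+3}$. Let $\mu$ be the uniform probability measure on $\{\pi(u_0)\colon u\in\Lambda_U,\ \|u\|\le\gamma\}\subset q\Z$. By~\eqref{eq:inv},
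\[ \|1_{\pi(X)}-1_{\pi(X)}*\mu\|_2^2\ll\rho^2m. \]
By Cauchy--Schwarz and~\eqref{eq:good}, replacing $1_{\pi(X)}$ by $1_{\pi(X)}*\mu$ changes the second sum by $O(\rho m)$. By Parseval's identity, \eqref{eq:good} and~\eqref{eq:many}, the resulting sum has absolute value at most
\[ \|f^\flat_{a+i,q}\|_u\,\|1_{\pi(X)}\|_2\,\|\mu\|_2\ll\rho^km\,(\gamma^s\rho)^{-1/2}\le\rho m. \]

Since $a$ itself is good, we conclude that $|E\cap(X+y_i)|=|E\cap X|+O(\rho m)$ whenever $a+i$ is good. The sets $X+y_i$ lie in distinct cosets of $\Lambda_0$, so they are disjoint. By (H1) and~\eqref{eq:inside},
\[ |E\cap\wt X|\ge(q-q/R)|E\cap X|-O(\rho N)\ge q|E\cap X|-\eta N/2. \]
Together with the loss in Step 2, this is~\eqref{eq:lift}.
\end{proof}

\section{Robust inverse theorems}\label{sec:apps}

We first bound the diagonal sums. Kelley and Meka~\cite{KM} proved that a subset of $\{1,\dots,N\}$ with no nontrivial three-term progression has size $O(N\exp(-c\log^{1/12}N))$, where $c>0$ is absolute.

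\begin{lemma}\label{lem:diag}
If $X\subset\Z$ is finite and nonempty, and $|X\dotplus X|\le K|X|$, then
\[ |X+X|\le|X\dotplus X|+O_K\big(|X|\exp(-c\log^{1/12}|X|)\big). \]
\end{lemma}

\begin{proof}
We may assume that $X$ is large. The set of $x\in X$ with $2x\notin X\dotplus X$ contains no nontrivial three-term progression. Since $|X+X|\le(K+1)|X|$, Freiman's theorem and the map $\pi$ of Section~\ref{sec:tech} give a Freiman isomorphism from $X$ into an interval of length $O_K(|X|)$. Now apply the Kelley--Meka bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Put $\ee_1=\ee/(10KMt)$. In cases (a) and (b) let $\ee_2=\ee_1$. In case (c) let $\ee_2=\exp(-C'\log^{12}(1/\ee_1))\le\ee_1$, with $C'$ large in terms of $K$. By the choice of $C$, we may assume that $\delta$ is below any fixed power of $\ee_2$. If $n<1/\ee_2$, then $\Gamma=A\times B$ and the assumed theorem applies directly.

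Otherwise take an $(\ee_2,d,t)$-model of index $q$, using Theorem~\ref{thm:two} in case (a) and Theorem~\ref{thm:one} in the other cases. Choose $X\subset A^*$ and $Y\subset B^*$ of size $\lceil(1-\ee_2)n/q\rceil$. This size is at least $1/(2\ee_2)\ge M$ and at most $n/q$. The relevant one of $|X+Y|$, $|X\dotplus X|$ and $|X+X|$ is at most
\begin{equation}\label{eq:ratio}
\Big(\frac{\kappa+\ee_1}{1-\ee_1}+\ee_1\Big)|X|\le(\kappa+4K\ee_1)|X|\le(\kappa+\ee)|X|,
\end{equation}
where Lemma~\ref{lem:diag} is used in case (c). Hence $X$ is covered by $t$ convex progressions of total size at most $F(\kappa+\ee)n/q$, in frames of size at most $Mn/q$. Their refinements have total size at most $(F(\kappa+\ee)+t\ee_2)n$. They contain at least $q|X|-\ee_2n\ge(1-\ee)n$ elements of $A$.
\end{proof}

Equal frames receive equal refinements, so side conditions such as a common difference also survive. Our first example uses the $3k-4$ theorem for two sets~\cite{LS,Stanchescu}. It says that if $|X|=|Y|$ and $|X+Y|\le3|X|-4$, then $X$ and $Y$ lie in arithmetic progressions with a common difference and length at most $|X+Y|-|X|+1$.

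\begin{corollary}\label{cor:3k4}
There is an absolute constant $C$ with the following property. Let $0<\ee\le1/2$, let $A,B\subset\Z$ have size $n$, and let $\Gamma\subset A\times B$ satisfy $|\Gamma|\ge(1-\ee^C)n^2$ and $|A+_\Gamma B|\le(3-\ee)n-4$. Then two arithmetic progressions with a common difference, each of length at most $|A+_\Gamma B|-(1-\ee)n+1$, contain at least $(1-\ee)n$ elements of $A$ and of $B$ respectively.
\end{corollary}

\begin{proof}
Put $\ee_1=\ee/100$. If $n<1/\ee_1$, then $\Gamma=A\times B$ and the $3k-4$ theorem applies. Otherwise take an $(\ee_1,1,2)$-model from Theorem~\ref{thm:two}, and subsets $X\subset A^*$, $Y\subset B^*$ of size $\lceil(1-\ee_1)n/q\rceil$. Since $q\le\ee_1n$,
\[ |X+Y|\le(3-99\ee_1)n/q\le3|X|-4. \]
So $X$ and $Y$ lie in progressions of length at most $|X+Y|-|X|+1$ that share a frame of rank one and size at most $6n/q$. Their refinements have length at most
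\[ q(|X+Y|-|X|+1)+\ee_1n\le|A+_\Gamma B|-(1-4\ee_1)n, \]
and they contain at least $(1-2\ee_1)n$ elements of $A$ and of $B$ respectively.
\end{proof}

Our second example uses Jin's theorem~\cite{Jin}. It gives an absolute constant $b_1>0$ with the following property. Suppose that $X\subset\Z$ is sufficiently large and $|X+X|=3|X|-3+b'$ with $0\le b'\le b_1|X|$. Then $X$ lies in an arithmetic progression of length at most $2|X|-1+2b'$, or in two arithmetic progressions with a common difference and total length at most $|X|+b'$.

\begin{corollary}\label{cor:jin}
There are absolute constants $b_0,C>0$ with the following property. Let $0\le b\le b_0$ and $0<\ee\le b_0$. Let $A\subset\Z$ have size $n\ge C/\ee$, and let $\Gamma\subset A\times A$ omit at most $n^2\exp(-C\log^{12}(1/\ee))$ pairs. Suppose that $|A+_\Gamma A|\le(3+b)n$. Then all but $\ee n$ elements of $A$ lie either in an arithmetic progression of length at most $(2+2b+\ee)n$, or in two arithmetic progressions with a common difference and total length at most $(1+b+\ee)n$.
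\end{corollary}

\begin{proof}
Take $b_0=\min(b_1,1)/2$. Follow case (c) of the proof of Corollary~\ref{cor:transfer} with $K=4$, $d=1$, $t=2$ and $M$ a large absolute constant. If $n<1/\ee_2$, take $X=A$ and $q=1$. In either case $|X|\ge100/\ee$, and~\eqref{eq:ratio} gives $|X+X|=3|X|-3+b'$ with $b'\le(b+\ee/4)|X|$.

Apply Jin's theorem, or the $3k-4$ theorem if $b'<0$. We cover $X$ by one progression of length at most $(2+2b+\ee/2)|X|$, or by two in a common frame with total length at most $(1+b+\ee/4)|X|$. If $X=A$ we are done. Otherwise we refine, which multiplies these bounds by $q$ and adds at most $2\ee_2n$.
\end{proof}

Finally, these results apply under hypotheses of Pollard type, by the observation in~\cite[Section 5]{SX}. Suppose that $|A|=|B|=n$, $\tau>0$ and
\[ \sum_x\min(1_A*1_B(x),\tau)\le\kappa n\tau. \]
Let $\Gamma$ consist of the pairs whose sum has at least $\tau$ representations. The left side equals $\tau|A+_\Gamma B|+n^2-|\Gamma|$. So $|A+_\Gamma B|\le\kappa n$, and we may take $\delta=\kappa\tau/n$. In particular, cases (a) and (b) of Corollary~\ref{cor:transfer} apply whenever $\tau\le\ee^Cn/\kappa$.

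\end{document}
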